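\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Unbounded Incentives in Manipulating\\ Envy-Free and Efficient Assignment Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the random assignment problem, Probabilistic Serial is envy-free and ordinally efficient, and a false report multiplies an agent's utility by at most $\frac32$. We ask whether incentives can remain bounded when ordinal efficiency is strengthened to ex-ante Pareto efficiency. Zhou's theorem rules out exact truthfulness, but it does not say how large the gain from manipulation must be.
We show that \emph{every} envy-free and ex-ante efficient mechanism for $n$ agents has incentive ratio $\Theta(n)$. Up to a constant, this is the worst ratio that any envy-free mechanism can have.
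We then show that a little envy restores much better incentives. For every $\gamma\in(0,1]$ we give a market mechanism that is exactly efficient, is envy-free up to a factor $1+\gamma$, and has incentive ratio $n^{o(1)}/\gamma$. Every efficient mechanism with this little envy has ratio $\Omega(\min\{n,1/\gamma\})$. This determines the tradeoff between envy and manipulability up to a subpolynomial factor, and up to a constant factor when $\gamma$ is polynomially small.
\end{abstract}

\section{Introduction}
Many resources, such as school seats, dormitory rooms and work shifts, are allocated without money. The standard model is the \emph{random assignment problem}. There are $n$ agents and $n$ items, the agents report their preferences, and a mechanism draws a matching at random.

Three mechanisms are prominent. Random Priority lets the agents choose in a random order. Probabilistic Serial \cite{BM01} lets them consume probability shares simultaneously. The mechanism of Hylland and Zeckhauser \cite{HZ79} sells probability shares for equal budgets of artificial money.

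They are compared by three criteria. An assignment is \emph{ex-ante Pareto efficient}, or simply \emph{efficient}, if no agent's expected utility can be raised without lowering another's. It is \emph{envy-free} if every agent likes its own lottery at least as much as any other agent's. A mechanism is \emph{truthful} if a false report never helps. Random Priority is truthful, but neither efficient nor envy-free. Probabilistic Serial is envy-free and satisfies a weaker, ordinal form of efficiency. The Hylland--Zeckhauser mechanism is both efficient and envy-free.

No mechanism meets all three criteria: Zhou \cite{Zhou90} proved that for $n\ge3$, an efficient mechanism that treats equal agents equally is not truthful. To choose a mechanism, one would like to know the size of this conflict. A natural measure is the \emph{incentive ratio} \cite{CDZ11,CDZZ12}, the largest factor by which one agent can multiply its utility by misreporting. Wang, Wei and Zhang \cite{WWZ20} proved that Probabilistic Serial has incentive ratio $\frac32$. \emph{Can an envy-free mechanism be fully efficient and still have a bounded incentive ratio?}

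There are reasons to expect so. If agents may receive more than one unit, competitive equilibrium from equal incomes is efficient and envy-free, and has ratio $2$ \cite{CDZZ12}. In the assignment problem itself, Nash bargaining is efficient, has ratio $2$, and is envy-free up to a factor $2$ \cite{TV24}. We show that the answer is nevertheless no, and we determine how much envy must be tolerated. Let $\rho(n,\gamma)$ be the infimum of the incentive ratios of all $n$-agent mechanisms that are efficient and envy-free up to a factor $1+\gamma$. We read $1/0$ as $\infty$.

\medskip
\noindent{\bf Main Theorem:} Every efficient and envy-free mechanism has incentive ratio $\Theta(n)$. More generally, for all $n\ge2$ and $\gamma\in[0,1]$,
\[
\frac1{1200}\,\min\Big\{n,\frac1\gamma\Big\}\;\le\;\rho(n,\gamma)\;\le\;\min\Big\{n,\ \frac{16\cdot4^{\sqrt{\log_2n}}}{\gamma}\Big\}.
\]
If $\gamma\le n^{-c}$ for a constant $c>0$, then $\rho(n,\gamma)=\Theta(\min\{n,1/\gamma\})$.
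\medskip

Two points help in reading the theorem. First, the lower bound needs no disagreement about which items are better. For $\gamma=0$ the instance has four kinds of items, and all valuations, including the false one, are weakly decreasing in the same order. The gain is also not a ratio of two vanishing quantities. With values scaled to $[0,1]$, the manipulator's utility rises from at most $15/n$ to at least $1/75$. Second, the upper bound gives up no efficiency. Allowing one percent of envy reduces the ratio from linear to $n^{o(1)}$. If agents may be left unassigned, one can instead keep exact envy-freeness and lose one percent of each agent's utility (Corollary~\ref{cor:disposal}).

The technical difficulty in the lower bound is that efficiency and envy-freeness leave a mechanism much freedom. Even in large markets, they do not force it to be close to an equilibrium with equal budgets \cite{MP}. We therefore construct two profiles, differing in one report, such that \emph{all} admissible assignments are bad for the manipulator at the first and good for it at the second. For the upper bound we introduce a market in which an agent's budget is reduced by a $\gamma$ fraction of its consumer surplus. In this market, a large gain for a few agents forces a somewhat smaller gain for many more. Repeating this step exhausts the population unless the first gain was small.

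\subsection{Related Work}
The incentive ratio was introduced for Fisher markets by Chen, Deng and Zhang \cite{CDZ11} and by Chen, Deng, Zhang and Zhang \cite{CDZZ12}. Large ratios are known in other models. Polak \cite{Polak} showed that competitive equilibrium in exchange economies has unbounded ratio. Bei, Tao, Wu and Yang \cite{BTWY} proved a $\Theta(n)$ bound for envy-free cake cutting with connected pieces.

The closest work is by Tr\"obst and Vazirani \cite{TV24}. Their guarantee for Nash bargaining says that $\rho(n,1)\le2$. They also proved that finding an efficient and envy-free assignment is PPAD-hard. Our lower bound holds regardless of computing power. For $\gamma<1$, we know of no earlier upper bound on $\rho(n,\gamma)$ that is sublinear in $n$, and of no lower bound that grows with $n$.

Another line of work gives up efficiency. Probabilistic Serial can lose a logarithmic factor for all agents at once \cite{ILWM}, and this is tight \cite{GTV}. Cole, Gkatzelis and Goel \cite{CGG13} obtain truthfulness by withholding part of each agent's Nash bargaining share. Abebe, Cole, Gkatzelis and Hartline \cite{ACGH20} extend this approach to complete matchings. They show that removing agents lowers a remaining agent's Nash bargaining utility by a factor of at most $2^{O(\sqrt{\log n})}$. The layered counting in our Theorem~\ref{thm:upper} follows the idea behind that bound.

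Incentives can also vanish in large markets. This is known for pseudo-markets under a regularity condition \cite{HMPY18}, for envy-free mechanisms when the other reports are drawn independently at random \cite{AB19}, and for profiles close to a fixed continuum economy \cite{EEV26}. Our lower bound shows that, for efficient and envy-free mechanisms, such guarantees cannot hold at all profiles, even up to a constant factor.

\section{Preliminaries}
There are $n$ agents and $n$ items. Agent $i$ has a nonzero vector $a_i=(a_{i1},\dots,a_{in})$ of nonnegative values. A \emph{lottery} is a probability distribution $z$ over the items, and it is worth $a_i\cdot z$ to agent $i$. An \emph{assignment} is a doubly stochastic matrix $X$, whose row $x_i$ is the lottery of agent $i$. By the Birkhoff--von Neumann theorem, the assignments are exactly the marginals of random perfect matchings.

An assignment $X$ is \emph{efficient} if no assignment $Y$ has $a_i\cdot y_i\ge a_i\cdot x_i$ for all $i$, with at least one strict inequality. It is \emph{$(1+\gamma)$-envy-free} if
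\[
a_i\cdot x_k\le(1+\gamma)\,a_i\cdot x_i\qquad\text{for all agents }i,k,
\]
and \emph{envy-free} if this holds with $\gamma=0$. A \emph{mechanism} maps each profile of reported values to an assignment. It has one of these properties if its output always has the property with respect to the reports. Its \emph{incentive ratio} is
\[
\sup_{i,\;a_i,\;a_{-i},\;a_i'}\ \frac{a_i\cdot x_i(a_i',a_{-i})}{a_i\cdot x_i(a_i,a_{-i})}.
\]
We take agent 1 to be the manipulator. As in \cite{WWZ20}, we call $(a_1,a_{-1})$ the \emph{truthful profile} and $(a_1',a_{-1})$ the \emph{manipulation profile}.

Hylland and Zeckhauser \cite{HZ79} proved that every profile has an efficient and envy-free assignment. Summing the envy constraints of agent $i$ over $k$ gives $a_i\cdot x_i\ge\frac1n\sum_ja_{ij}$. Hence every envy-free mechanism has incentive ratio at most $n$, and $\rho(n,\gamma)\le n$ for all $\gamma$.

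\medskip
\noindent{\bf Example:} Let $a_1=(1,0)$ and $a_2=(2,1)$, and let $s$ be agent 1's share of the first item. The utilities are $s$ and $2-s$, so every assignment is efficient. Only $s=\frac12$ is envy-free. Nash bargaining maximizes the product $s(2-s)$ and chooses $s=1$, where agent 2 envies agent 1 by a factor $2$.
\medskip

Both of our bounds use the standard description of efficiency by prices (see \cite{TV24}).

\begin{lemma}\label{lem:prices}
An assignment $X$ is efficient if and only if there are numbers $\lambda_i>0$, $p_j\ge0$ and $q_i\ge0$ such that
\begin{equation}\label{eq:support}
\lambda_ia_{ij}\le p_j+q_i\quad\text{for all }i,j,\qquad\text{with equality whenever }x_{ij}>0.
\end{equation}
\end{lemma}
\begin{proof}
An efficient $X$ maximizes $\sum_ia_i\cdot y_i$ over the assignments $Y$ that satisfy $a_i\cdot y_i\ge a_i\cdot x_i$ for all $i$. Let $\mu_i\ge0$ be Lagrange multipliers of these constraints, and let $\lambda_i=1+\mu_i$. Then $X$ maximizes $\sum_i\lambda_i\,a_i\cdot y_i$ over all assignments. Every doubly substochastic matrix can be increased to an assignment, so $X$ is a maximum weight fractional matching for the nonnegative weights $\lambda_ia_{ij}$. The dual program minimizes $\sum_jp_j+\sum_iq_i$ over $p,q\ge0$, subject to the inequalities in \eqref{eq:support}. Complementary slackness gives the equalities.

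Conversely, \eqref{eq:support} implies $\sum_i\lambda_i\,a_i\cdot y_i\le\sum_jp_j+\sum_iq_i$ for every assignment $Y$, with equality for $Y=X$. As all $\lambda_i$ are positive, $X$ is efficient.
\end{proof}

We call $p_j$ the \emph{price} of item $j$, and $q_i=\lambda_i\,a_i\cdot x_i-p\cdot x_i$ the \emph{surplus} of agent $i$. Agent $i$ \emph{holds} item $j$ if $x_{ij}>0$, and it holds a lottery if it holds every item in its support. By \eqref{eq:support}, if agent $i$ holds $z$ and $z'$ is any lottery, then
\begin{equation}\label{eq:reveal}
p\cdot z'-p\cdot z\ \ge\ \lambda_i\,(a_i\cdot z'-a_i\cdot z).
\end{equation}
So a lottery that the agent likes at least as much as $z$ costs at least as much, and a strictly better one costs strictly more. Two items are \emph{copies} if each agent values them equally. Every item is held by someone, so \eqref{eq:reveal} shows that copies have equal prices.

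\section{Incentive Ratio Upper Bound}
Fix $\gamma\in(0,1]$. A \emph{$\gamma$-equilibrium} is an assignment $X$, together with $\lambda>0$ and $p,q\ge0$, that satisfies \eqref{eq:support} and
\begin{equation}\label{eq:budget}
p\cdot x_i+\gamma q_i=1\qquad\text{for every agent }i.
\end{equation}
That is, each agent has one unit of artificial money, from which it pays for its lottery and also pays a tax at rate $\gamma$ on its surplus. The \emph{Surplus Tax mechanism} outputs the assignment of a $\gamma$-equilibrium of the reported profile. If there are several, it may choose among them in any way.

In a $\gamma$-equilibrium we have $p\cdot x_i\le1$ and $q_i\le1/\gamma$. Therefore
\begin{equation}\label{eq:w}
w_i:=\lambda_i\,a_i\cdot x_i=p\cdot x_i+q_i=1+(1-\gamma)q_i\in[1,1/\gamma].
\end{equation}
For $\gamma=1$ all $w_i$ equal $1$, and \eqref{eq:support} is the optimality condition of Nash bargaining. Setting $\gamma=0$ in \eqref{eq:budget} gives the equal budgets of Hylland and Zeckhauser. In the example above, $s=\frac{1+\gamma}2$ is a $\gamma$-equilibrium with prices $(\frac2{1+\gamma},0)$. Jalota, Pavone, Qi and Ye \cite{JPQY} obtain equilibria of constrained Fisher markets by adding dual variables to the weights of the Nash product. Equation~\eqref{eq:w} is a damped form of that adjustment.

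\begin{lemma}\label{lem:exist}
Every profile has a $\gamma$-equilibrium.
\end{lemma}
\begin{proof}
Rescaling $a_i$ only rescales $\lambda_i$, so assume $\max_ja_{ij}=1$ for all $i$. Let $\Lambda=n+1/\gamma+1$. For $\lambda\in[0,\Lambda]^n$, let $F(\lambda)$ be the set of triples $(X,p,q)$, where $X$ is an assignment and $p,q\in[0,\Lambda]^n$, such that
\[
\lambda_ia_{ij}\le p_j+q_i\ \text{ for all }i,j,\qquad \sum_i\lambda_i\,a_i\cdot x_i=\sum_jp_j+\sum_iq_i .
\]
These are optimal primal and dual solutions of the matching program in Lemma~\ref{lem:prices}, and they satisfy \eqref{eq:support}. No optimal dual variable exceeds $\Lambda$, since it could then be lowered. So $F(\lambda)$ is nonempty. It is also convex, and $F$ has a closed graph.

Write $e_i=p\cdot x_i+\gamma q_i$, and let $\lambda_i^+$ be the point of $[0,\Lambda]$ nearest to $\lambda_i+1-e_i$. By Kakutani's theorem, the correspondence $(\lambda,X,p,q)\mapsto\{\lambda^+\}\times F(\lambda)$ has a fixed point. At a fixed point, $\lambda_i>0$ implies $e_i\le1$, and $\lambda_i<\Lambda$ implies $e_i\ge1$.

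If $\lambda_i=0$, then $p\cdot x_i+q_i=0$ by \eqref{eq:support}, so $e_i=0$, a contradiction. Hence $\lambda_i>0$ and $e_i\le1$ for all $i$. It follows that $\sum_jp_j=\sum_ip\cdot x_i\le n$ and $q_i\le1/\gamma$. For an item $j$ with $a_{ij}=1$, we get $\lambda_i\le p_j+q_i<\Lambda$. Thus $e_i=1$ for all $i$.
\end{proof}

\begin{lemma}\label{lem:fair}
The Surplus Tax mechanism is efficient and $(1+\gamma)$-envy-free.
\end{lemma}
\begin{proof}
Efficiency follows from Lemma~\ref{lem:prices}. For any agents $i,k$, conditions \eqref{eq:support} and \eqref{eq:budget} give
\[
\lambda_i\,a_i\cdot x_k\le p\cdot x_k+q_i\le1+q_i=p\cdot x_i+(1+\gamma)q_i\le(1+\gamma)\,\lambda_i\,a_i\cdot x_i.\qedhere
\]
\end{proof}

We now turn to incentives. Let $(X,\lambda,p,q)$ be any $\gamma$-equilibrium of the truthful profile, and let $(X',\lambda',p',q')$ be any $\gamma$-equilibrium of the manipulation profile. For every agent $i$, using its true values, define
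\[
R_i=\lambda_i\,a_i\cdot x_i'.
\]
This is its utility after the manipulation, measured in the money of the truthful equilibrium. The manipulation multiplies agent 1's utility by $R_1/w_1\le R_1$, so it is enough to bound $R_1$.

The next lemma says that an agent with large $R_i$ now holds items that used to be expensive. It also says that if an expensive item has become much cheaper, then its former holders $k$ have large $R_k$.

\begin{lemma}\label{lem:two}
\begin{itemize}
\item[(a)] For every agent $i$, we have $R_i\le p\cdot x_i'+1/\gamma$.
\item[(b)] If $k\ne1$ and $x_{kj}>0$, then $p_j\le R_k(1+p_j')$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:support} and $q_i\le1/\gamma$. For part (b), agent $k$ reports $a_k$ in both profiles. Let $w_k'=\lambda_k'\,a_k\cdot x_k'$, so that $\lambda_k/\lambda_k'=R_k/w_k'$. Applying \eqref{eq:support} in both equilibria,
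\[
p_j\le\lambda_ka_{kj}=\frac{R_k}{w_k'}\,\lambda_k'a_{kj}\le R_k\,\frac{p_j'+q_k'}{w_k'}\le R_k(p_j'+1).
\]
The last step uses $w_k'\ge1$ and $w_k'\ge q_k'$, both of which follow from \eqref{eq:w}.
\end{proof}

\begin{theorem}\label{thm:upper}
For $n\ge2$, the incentive ratio of the Surplus Tax mechanism is at most
\begin{itemize}
\item[(a)] $16\cdot4^{\sqrt{\log_2n}}/\gamma$ in general;
\item[(b)] $4^{1+1/c}/\gamma$ if $\gamma\le n^{-c}$, where $c>0$;
\item[(c)] $4^{d+2}/\gamma$ if there are $d$ kinds of items, and every report values items of the same kind equally.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume $R_1\ge1/\gamma$. Let $t_h=4^h/\gamma$, and let $\ell\ge0$ be the integer with $t_\ell\le R_1<t_{\ell+1}$. For $0\le h\le\ell$, define
\[
N_h=\{i:R_i\ge t_h\},\qquad M_h=\{j:p_j\ge t_h(1+p_j')\},\qquad P_h=\sum_{j\in M_h}p_j .
\]
Every $N_h$ contains agent 1. By Lemma~\ref{lem:two}(b), every other agent that holds an item of $M_h$ in $X$ is also in $N_h$. Each agent spends at most $1$, so
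\begin{equation}\label{eq:spend}
P_h=\sum_{i\in N_h}\sum_{j\in M_h}p_jx_{ij}\le|N_h|.
\end{equation}
Now let $h<\ell$ and $i\in N_{h+1}$. By Lemma~\ref{lem:two}(a) and the definition of $M_h$,
\[
4t_h\le R_i\le\sum_{j\in M_h}p_jx_{ij}'+t_h(1+p'\cdot x_i')+\frac1\gamma\le\sum_{j\in M_h}p_jx_{ij}'+3t_h .
\]
We sum over $i\in N_{h+1}$. Each column of $X'$ sums to $1$, so
\begin{equation}\label{eq:grow}
P_h\ge t_h\,|N_{h+1}|.
\end{equation}
Together, \eqref{eq:spend} and \eqref{eq:grow} give $|N_h|\ge t_h|N_{h+1}|$. Since $|N_\ell|\ge1$,
\[
n\ge|N_0|\ge\prod_{h=0}^{\ell-1}t_h=2^{\ell(\ell-1)}\,\gamma^{-\ell}.
\]
Hence $\ell\le1+\sqrt{\log_2n}$. If $\gamma\le n^{-c}$, then also $\ell\le1/c$. As $R_1<4^{\ell+1}/\gamma$, this proves (a) and (b).

In case (c), each $M_h$ is a union of kinds, because copies have equal prices in both equilibria. For $1\le h<\ell$, inequalities \eqref{eq:grow} and \eqref{eq:spend} give $P_h\ge4|N_{h+1}|>P_{h+1}$. So $M_1\supsetneq M_2\supsetneq\dots\supsetneq M_\ell$, and $\ell\le d+1$.
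\end{proof}

The remaining envy can be removed if the mechanism may leave an agent unassigned, with utility $0$. As in \cite{CGG13}, we give each agent only a fraction of its lottery.

\begin{corollary}\label{cor:disposal}
Suppose that agents may be left unassigned. For every fixed $\delta>0$, there is an exactly envy-free mechanism with incentive ratio $O(4^{\sqrt{\log_2n}})$ that gives every agent at least a $1-\delta$ fraction of its lottery in some efficient assignment.
\end{corollary}
\begin{proof}
Let $\gamma\in(0,1)$ and $\beta=\gamma/(1-\gamma)$. Take a $\gamma$-equilibrium and give agent $i$ the vector $f_ix_i$, where $f_i=(\gamma w_i)^\beta$. By \eqref{eq:w}, $f_i\in[\gamma^\beta,1]$. Since $\gamma^\beta\to1$ as $\gamma\to0$, we can fix $\gamma$ with $\gamma^\beta\ge1-\delta$. The incentive ratio exceeds the bound of Theorem~\ref{thm:upper} by a factor of at most $\gamma^{-\beta}$. Finally, \eqref{eq:support}, \eqref{eq:budget} and \eqref{eq:w} give
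\[
\lambda_i\,a_i\cdot x_k\le p\cdot x_k+q_i=w_i+\gamma(q_i-q_k)=w_i+\beta(w_i-w_k).
\]
We divide by $w_i$ and use $1-1/t\le\ln t$ and $1+y\le e^y$:
\[
\frac{a_i\cdot x_k}{a_i\cdot x_i}\le1+\beta\Big(1-\frac{w_k}{w_i}\Big)\le\Big(\frac{w_i}{w_k}\Big)^{\beta}=\frac{f_i}{f_k}.
\]
So agent $i$ does not prefer $f_kx_k$ to $f_ix_i$.
\end{proof}

\section{The Tight Bound Example}
We now give one instance that forces a large gain in every efficient mechanism with little envy. Let $n\ge100$ and $\epsilon=1/n$. There are four kinds of items, with the following supplies and values.

\begin{center}
\begin{tabular}{l|cccc}
 & $A$ & $B$ & $C$ & $D$\\ \hline
number of copies & $1$ & $3$ & $n-5$ & $1$\\ \hline
agent 1, true values & $50$ & $1$ & $0$ & $0$\\
agent 1, false report & $3$ & $3$ & $2$ & $0$\\
agent 2 & $8$ & $1$ & $\epsilon$ & $0$\\
agents $3,\dots,n$ & $50$ & $5$ & $4$ & $0$
\end{tabular}
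\end{center}

We call agents $3,\dots,n$ the \emph{crowd}. Copies have equal prices, so we treat each kind as one item. For instance, $x_{iB}$ is the probability that agent $i$ receives some copy of $B$.

The idea is easiest to see in a market with equal budgets. Suppose that prices are proportional to the crowd's values. Then agent 2 buys roughly $0.8B+0.2D$, and a truthful agent 1 buys roughly $0.08A+0.92D$. Together they want more than the single copy of $D$. The price of $C$ therefore falls to about that of $D$, and the crowd spends its money on $A$ and $B$, which become very expensive. With the false report, agent 1 buys roughly $0.8B+0.2D$ instead. Part of $D$ is then left to the crowd, which spends its money on $C$ to avoid it, and $B$ stays affordable. The proofs below derive the same outcomes from efficiency and envy alone.

\begin{lemma}\label{lem:crowd}
Let $X$ be $(1+\epsilon)$-envy-free at either profile. Let $v_k=50x_{kA}+5x_{kB}+4x_{kC}$ be the value of agent $k$'s lottery to the crowd. Then:
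\begin{itemize}
\item[(a)] every agent $k$ has $v_k\le4+55\epsilon$, and holds $C$ or $D$;
\item[(b)] every crowd agent holds $A$ or $B$;
\item[(c)] some crowd agent holds $A$, and some crowd agent holds $B$.
\end{itemize}
\end{lemma}
\begin{proof}
The best $n-2$ items are worth $4(n-2)+49$ to the crowd. So some crowd agent has utility at most $4+\frac{49}{n-2}\le4+50\epsilon$. Its envy constraints give $v_k\le(1+\epsilon)(4+50\epsilon)\le4+55\epsilon$ for all $k$. This is less than $5$, so no agent holds only items from $\{A,B\}$. This proves (a).

Next, $\sum_kv_k=4n+45$, so some $v_k$ is at least $4+45\epsilon$. Every crowd agent therefore has utility at least $\frac{4+45\epsilon}{1+\epsilon}>4$, which proves (b).

Since $v_1,v_2<5$, agents 1 and 2 each have less than $\frac1{10}$ of $A$. They also have at most two of the three units of $B$. This proves (c).
\end{proof}

In the next two proofs, $p$ denotes prices for $X$ given by Lemma~\ref{lem:prices}.

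\begin{lemma}\label{lem:truth}
If $X$ is efficient and $(1+\epsilon)$-envy-free at the truthful profile, then agent 1's utility is at most $750\epsilon$.
\end{lemma}
\begin{proof}
\emph{Agent 1 does not hold $B$.} By Lemma~\ref{lem:crowd}, some crowd agent holds $A$ together with $C$ or $D$. So it holds one of the lotteries
\[
\tfrac1{46}A+\tfrac{45}{46}C,\qquad\tfrac1{10}A+\tfrac9{10}D .
\]
Call this lottery $z$. The crowd values $z$ at exactly $5$, the same as $B$, so $p_B\ge p\cdot z$ by \eqref{eq:reveal}. Agent 1 values $z$ at more than $1$. If it held $B$, then \eqref{eq:reveal} would give $p\cdot z>p_B$. Hence $x_{1B}=0$.

\emph{We have $x_{2D}\le x_{1A}$.} We may assume that agent 2 holds $D$. It strictly prefers $C$, so $p_C>p_D$. Agent 1 is indifferent between $C$ and $D$, so it does not hold $C$. Then $x_{1D}=1-x_{1A}$, and the claim follows because there is one copy of $D$.

\emph{Agent 1 has little of $A$.} Lemma~\ref{lem:crowd}(a) gives
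\[
46x_{2A}+x_{2B}-4x_{2D}=v_2-4\le55\epsilon .
\]
So the utility of agent 2 is at most
\[
8x_{2A}+x_{2B}+\epsilon\le4x_{2D}+56\epsilon\le4x_{1A}+56\epsilon .
\]
Agent 2 values agent 1's lottery at $8x_{1A}$ or more. Since $1+\epsilon\le1.01$, its envy constraint gives $8x_{1A}\le1.01(4x_{1A}+56\epsilon)$. Thus $x_{1A}\le15\epsilon$, and agent 1's utility is $50x_{1A}\le750\epsilon$.
\end{proof}

\begin{lemma}\label{lem:lie}
If $X$ is efficient and $(1+\epsilon)$-envy-free at the manipulation profile, then $x_{1B}\ge\frac23$.
\end{lemma}
\begin{proof}
In this proof, agent 1's values are the reported ones. Some crowd agent holds $B$, so \eqref{eq:reveal} gives
\begin{equation}\label{eq:pB}
p_B<p_A,\qquad p_B\le\tfrac1{10}p_A+\tfrac9{10}p_C,\qquad p_B\le\tfrac1{10}p_A+\tfrac9{10}p_D .
\end{equation}

\emph{The crowd has all of $A$.} Agent 1 is indifferent between $A$ and the cheaper item $B$, so it does not hold $A$. If agent 2 held $A$, then by Lemma~\ref{lem:crowd}(a) it would hold $\frac1{10}A+\frac9{10}C$ or $\frac1{10}A+\frac9{10}D$. It values each of these at no more than $0.8+\epsilon<1$, so it strictly prefers $B$. By \eqref{eq:reveal}, $B$ would cost strictly more than the lottery it holds, contrary to \eqref{eq:pB}.

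It follows that agent 2's utility is at most $x_{2B}+\epsilon$, and that some crowd agent has at least $\epsilon$ of $A$. The envy constraint of agent 2 toward that agent gives $8\epsilon\le1.01(x_{2B}+\epsilon)$. Hence
\begin{equation}\label{eq:seed}
x_{2B}>6\epsilon .
\end{equation}

\emph{Agent 1 does not hold $C$.} Suppose that it does. It values $\frac45B+\frac15D$ at $2.4>2$. So \eqref{eq:reveal} and \eqref{eq:pB} give
\[
p_C<\tfrac45p_B+\tfrac15p_D\le\tfrac2{25}p_A+\tfrac{23}{25}p_D .
\]
The crowd values both $\frac45B+\frac15D$ and $\frac2{25}A+\frac{23}{25}D$ at exactly $4$, the same as the cheaper item $C$. So no crowd agent holds either lottery. By Lemma~\ref{lem:crowd}(b), no crowd agent holds $D$.

This has two consequences. First, $x_{1D}=1-x_{2D}\ge x_{2B}$. Second, agent 1 values every crowd agent's lottery at $2$ or more. Its own utility is $2+x_{1B}-2x_{1D}$, which must therefore be at least $\frac2{1+\epsilon}\ge2-2\epsilon$. Together these give
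\[
x_{1B}\ge2x_{2B}-2\epsilon .
\]
But the envy constraint of agent 2 toward agent 1 gives $x_{1B}\le1.01(x_{2B}+\epsilon)$. So $0.99\,x_{2B}\le3.01\,\epsilon$, which contradicts \eqref{eq:seed}.

\emph{Agent 1 has much of $B$.} Agent 1 holds neither $A$ nor $C$, so its utility is $3x_{1B}$. Its values for the $n$ items sum to $2n+2$, so it values some agent's lottery at $2(1+\epsilon)$ or more. Its envy constraint gives $3x_{1B}\ge2$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $n$ and every $\gamma\in[0,1]$, each efficient and $(1+\gamma)$-envy-free mechanism for $n$ agents has incentive ratio at least $\frac1{1200}\min\{n,1/\gamma\}$. The bound holds on instances with at most five kinds of items.
\end{theorem}
\begin{proof}
Let $r=\min\{n,1/\gamma\}$ and $m=\lfloor r\rfloor$. Every incentive ratio is at least $1$, so assume $r>1200$. Take the instance above with $m$ in place of $n$. Add $n-m$ new agents and $n-m$ copies of a new item $E$. The new agents value $E$ at $1$ and all other items at $0$. The old agents value $E$ at $0$ in both profiles.

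In an efficient assignment, no old agent holds $E$. Otherwise some new agent would hold an old item, and exchanging small shares would help the new agent without hurting the old one. So at both profiles, the output of the mechanism restricts to an efficient assignment of the $m$-agent instance. This restriction is $(1+\frac1m)$-envy-free, since $\gamma\le\frac1m$.

By Lemma~\ref{lem:truth}, agent 1 gets at most $750/m$ from the true report. By Lemma~\ref{lem:lie}, the false report gives it a true utility of at least $\frac23$. The ratio is at least $m/1125\ge(r-1)/1125\ge r/1200$.
\end{proof}

The Main Theorem now follows. Its lower bounds are Theorem~\ref{thm:lower}. Its upper bounds come from the bound of $n$ in Section 2, together with Lemmas~\ref{lem:exist} and~\ref{lem:fair} and Theorem~\ref{thm:upper}(a) and (b). By Theorem~\ref{thm:upper}(c), the order $\min\{n,1/\gamma\}$ is also exact for all $\gamma\in[0,1]$ over markets with at most $d$ kinds of items, for any fixed $d\ge5$.

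\section{Conclusion}
The bounded incentives of Probabilistic Serial cannot be had together with envy-freeness and full efficiency. Every mechanism with these two properties, including every selection of Hylland--Zeckhauser equilibria, lets a single agent gain a factor linear in the size of the market. The obstacle is the exactness of the two requirements, since a small constant relaxation of either one permits a ratio of $n^{o(1)}$.

Two questions remain open. For constant $\gamma<1$ and arbitrarily many kinds of items, our bounds differ by a factor $2^{O(\sqrt{\log n})}$, and we do not know whether a constant incentive ratio is possible. Also, the Surplus Tax mechanism is defined through a fixed point, and we have not determined the complexity of computing it.

\end{document}
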